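\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\diam}{\operatorname{diam}}

\title[Counting pullbacks and radial Julia sets]
 {Counting pullbacks and the dimension\\ of radial Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Rempe proved that the hyperbolic dimension of a meromorphic function, or
 of an Ahlfors islands map, equals the Hausdorff dimension of its radial
 Julia set. We obtain this theorem by counting disjoint pullbacks of a disk
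 at one scale. The proof needs no islands theorem, Vitali covering or
 thermodynamic formalism, and it applies to every non-injective holomorphic
 map from an open subset of a compact Riemann surface to that surface.
\end{abstract}

\maketitle

\section{Introduction}

There are two natural ways to measure the expanding part of a Julia set.
One may take the Hausdorff dimension of the \emph{radial Julia set}
$J_r(f)$, whose points have small neighborhoods that are mapped univalently,
by arbitrarily high iterates, onto disks of a definite size. Or one may take
Shishikura's \emph{hyperbolic dimension} $\dim_{\hyp}(f)$ \cite{shishikura},
which takes into account only compact, uniformly expanding sets.

For rational functions, the two numbers were identified by means of
conformal measures \cite{denkerurbanski,przytycki,mcmullen}. Rempe
\cite[Theorems 1.1 and 3.1]{rempe} found a direct argument, which covers
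all nonconstant, nonlinear meromorphic functions and all non-elementary
Ahlfors islands maps. Later work, such as \cite{bkz,dfsu}, relies on his
result, and his proof is the simplest that we have found in the literature.
This note gives a more elementary one, under a weaker hypothesis.

\begin{thm}[The two dimensions agree]\label{thm:main}
 Let $X$ be a compact Riemann surface, let $W\subset X$ be open, and let
 $f:W\to X$ be holomorphic and not injective. Then
 \[ \dim_{\hyp}(f)=\dim_H(J_r(f)). \]
\end{thm}

\begin{remark}
 This contains both of Rempe's statements. An injective meromorphic
 function on $\C$ is a M\"obius transformation, and non-elementary Ahlfors
 islands maps are never injective (Observation \ref{obs:islands}). For a
 M\"obius transformation of $\Ch$, the Julia set has at most one point, and
 both dimensions vanish.
\end{remark}

As in \cite{rempe}, we build hyperbolic sets from inverse branches that map
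a disk into itself. The proof there has three main steps. The islands
property and the Ahlfors five islands theorem show that a suitable part of
$J_r(f)$ retains its dimension inside the disk. The Vitali $5r$-covering
theorem then selects disjoint pullbacks, of many different sizes. Finally,
Bowen's formula for the pressure estimates the dimension of the resulting
limit set.

Two observations make all of these tools unnecessary. First, a radial orbit
returns infinitely often to the disk that is being pulled back, so its tail
already lies where we need it. Second, it is enough to consider pullbacks of
\emph{one size at a time}. If $N$ disjoint pullbacks have size about $r$,
then base $N$ expansions give a H\"older map from their limit set onto
$[0,1]$, and this forces
\[ N\leq \operatorname{const}\cdot\, r^{-\dim_{\hyp}(f)}. \]
The theorem follows by summing a geometric series. Besides basic facts about
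holomorphic maps and Hausdorff dimension, we quote only the theorems of
Montel and Koebe.

Counting at a single scale is a familiar device. It underlies Falconer's
treatment of quasi self-similar sets \cite{falconerquasi}, and Bishop and
Jones \cite{bishopjones} use it for conical limit sets of Kleinian groups.
Lemmas \ref{lem:shrink} and \ref{lem:radial} are standard for meromorphic
functions (compare \cite[Section 3]{rempevanstrien}); we prove them in full
in our setting.

\subsection*{Structure of the article}
Section \ref{sec:defns} contains the definitions, the two standard lemmas
and the counting estimate. The theorem is deduced in Section
\ref{sec:proof}.

\subsection*{Notation}
We fix a holomorphic map $f:W\to X$, where $W$ is a nonempty open subset of
a compact Riemann surface $X$. Balls $B(z,\delta)$ and norms $\|Df\|$ refer
to a conformal metric of constant curvature on $X$. The unit disk is denoted
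by $\D$. We use the following classical results.

\smallskip
\emph{Montel's theorem} \cite[\S3]{milnor}. The holomorphic maps from a
domain to $X$ that omit three given points form a normal family of maps
into $X$.

\smallskip
\emph{Koebe's theorem} \cite[\S1.3]{pommerenke}. There is an absolute
constant $c\in(0,1)$ such that every univalent map $g:3\D\to\C$ satisfies
\begin{equation}\label{eqn:koebe}
 |g(x)-g(y)|\geq c\cdot\diam g(\cl{\D})\cdot|x-y|
 \qquad(x,y\in\cl{\D}).
\end{equation}
(To get this form, recall that the univalent maps with $g(0)=0$ and
$g'(0)=1$ form a compact family. Their difference quotients, extended by
$g'$ on the diagonal, do not vanish, and so are uniformly bounded above and
below in modulus on $\cl{\D}\times\cl{\D}$.)

\smallskip
\emph{Hausdorff dimension} \cite[Chapter 2]{falconer}. The dimension of a
countable union is the supremum of the dimensions, and
$\dim_H(A)\geq s\dim_H(\varphi(A))$ if $\varphi$ is H\"older with exponent
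$s>0$. In particular, holomorphic maps do not increase dimension. The empty
set has dimension zero.

\section{Definitions and basic lemmas}\label{sec:defns}

\subsection*{Ahlfors islands maps}
This subsection serves only to compare our hypothesis with that of
\cite{rempe}. An \emph{island} over a Jordan domain $V$ is a domain that $f$
maps conformally onto $V$. Following Epstein, a nonconstant map $f$ is
called an \emph{Ahlfors islands map} if the following holds for some $k$.
Given $k$ Jordan domains with pairwise disjoint closures, and a domain $U$
that meets $\partial W$, each component of $U\cap W$ contains an island over
one of them. The map is \emph{elementary} if it is an automorphism of $X$.

\begin{obs}[Islands maps are not injective]\label{obs:islands}
 An injective Ahlfors islands map is elementary.
\end{obs}
\begin{proof}
 An injective map has at most $k$ islands over $k$ given Jordan domains. A
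 sufficiently small disk around a point of $\partial W$ would contain none
 of these islands. Hence $\partial W=\emptyset$, so $W=X$ and $f$ is an
 automorphism.
\end{proof}

\subsection*{Radial Julia sets}
A point belongs to the Fatou set if the iterates of $f$ are all defined and
form a normal family near it, or if its orbit enters $X\setminus\cl{W}$. The
remaining points of $X$ form the Julia set $J(f)$.

A \emph{branch of order $n\geq1$} on a domain $\Delta\subset X$ is a
holomorphic map $g:\Delta\to W$ such that $f^n\circ g$ is defined and equals
the identity. Equivalently, $g$ is the inverse of $f^n$ on a component of
$f^{-n}(\Delta)$ that is mapped conformally onto $\Delta$. Thus there are
only countably many branches on any given domain.

\begin{defn}[Radial points]
 A point $z\in J(f)$ belongs to $J_r(f)$ if its whole orbit is defined and,
 for some $\delta>0$ and infinitely many $n$, there is a branch of order $n$
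 on $B(f^n(z),\delta)$ that sends $f^n(z)$ to $z$.
\end{defn}

The next lemma is the only place where non-injectivity is used.

\begin{lem}[Pullbacks shrink]\label{lem:shrink}
 Suppose that $f$ is not injective, and let $z\in J(f)$. Let $g_k$ be
 branches on a domain $\Delta$, of orders $n_k\to\infty$, such that
 $g_k(f^{n_k}(z))=z$ and $f^{n_k}(z)\to w\in\Delta$. Then a subsequence of
 $(g_k)$ converges locally uniformly to the constant $z$.
\end{lem}
\begin{proof}
 Take $a\neq b$ with $f(a)=f(b)$. Near each of these points, $f$ is either
 open or constant, so we can find three disjoint pairs of distinct points
 $\{a_i,b_i\}$ with $f(a_i)=f(b_i)$. A set on which $f$ is injective misses
 a point of each pair, and hence misses one of eight fixed triples. By
 Montel's theorem,
 \begin{itemize}
  \item[$(*)$] the holomorphic maps $\varphi$ from a given domain to $W$
   such that $f$ is injective on the image of $\varphi$ form a normal family
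   of maps into $X$.
 \end{itemize}
 This applies to the $g_k$, so we may assume that they converge to a map
 $g$, with $g(w)=z$. If $g$ were nonconstant, then by Hurwitz's theorem some
 disk $B$ around $z$ would lie in $g_k(\Delta)$ for all large $k$. Every
 iterate of $f$ would then be defined and injective on $B$, and so $f$ would
 be injective on every $f^n(B)$. By $(*)$ again, the iterates would be
 normal on $B$, contrary to $z\in J(f)$.
\end{proof}

\subsection*{Hyperbolic dimension}

\begin{defn}[Hyperbolic sets]
 A compact set $K\subset W$ with $f(K)\subset K$ is \emph{hyperbolic} if
 $\|Df^p\|>\lambda$ on $K$ for some $p\geq1$ and $\lambda>1$. We write
 $\dim_{\hyp}(f)$ for the supremum of the Hausdorff dimensions of such sets.
\end{defn}

\begin{lem}[Hyperbolic sets are radial]\label{lem:radial}
 Every hyperbolic set $K$ lies in $J_r(f)$.
\end{lem}
\begin{proof}
 Orbits in $K$ stay in $W$ and have unbounded derivatives, so
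 $K\subset J(f)$. By the inverse function theorem and compactness, there is
 $\delta>0$ such that, for every $x\in K$, some branch of order $p$ on
 $B(f^p(x),\delta)$ sends $f^p(x)$ to $x$ and has derivative of norm less
 than one throughout. Its image lies in $B(x,\delta)$. These branches can
 therefore be composed along the orbit of $x$, which shows that
 $x\in J_r(f)$.
\end{proof}

\subsection*{Counting branches}
A \emph{coordinate disk} is a domain $D\subset X$, together with a larger
domain $D^*$ and a chart that identifies $D^*$ with $3\D$ and $D$ with $\D$.
Distances and derivatives in $D^*$ are measured in this chart. Let $\G(D)$
be the set of branches $g$ on $D^*$ with $g(D^*)\subset D$, and put
\[ |g|:=\diam g(\cl{D}). \]
For $g\in\G(D)$, Cauchy's estimate gives $|g'|\leq1/2$ on $\cl{D}$, and
hence $0<|g|\leq1$.

\begin{lem}[Disjoint pullbacks at one scale]\label{lem:count}
 Let $0<r\leq 1$. Suppose that $g_0,\dots,g_{N-1}\in\G(D)$ satisfy
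 $|g_j|\geq r$, and that the sets $g_j(\cl{D})$ are pairwise disjoint. Then
 \[ N\leq(cr)^{-\dim_{\hyp}(f)}. \]
\end{lem}
\begin{proof}
 We may assume that $N\geq2$. Define $s>0$ by $N=(cr)^{-s}$. Our task is to
 find a hyperbolic set of dimension at least $s$.

 For each $\omega\in\{0,\dots,N-1\}^{\N}$, the nested sets
 $g_{\omega_1}\circ\dots\circ g_{\omega_m}(\cl{D})$ shrink to a point
 $\pi(\omega)$. These points form a compact set $L$ with
 $L=\bigcup_j g_j(L)$. Let $\eta>0$ be the least distance between two of the
 sets $g_j(\cl{D})$. If $\omega$ and $\omega'$ first differ in position
 $m+1$, then $m$ applications of \eqref{eqn:koebe} give
 $|\pi(\omega)-\pi(\omega')|\geq\eta(cr)^m$. Therefore
 \[ \Bigl|\sum_{i\geq1}\omega_iN^{-i}-\sum_{i\geq1}\omega'_iN^{-i}\Bigr|
    \leq N^{-m}=(cr)^{ms}
    \leq\eta^{-s}\,|\pi(\omega)-\pi(\omega')|^s. \]
 So $\pi(\omega)\mapsto\sum\omega_iN^{-i}$ is a well-defined $s$-H\"older
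 map from $L$ onto $[0,1]$, and $\dim_H(L)\geq s$.

 Let $n_j$ be the order of $g_j$, and let $M:=\max n_j$. The set
 \[ K:=\bigcup_j\ \bigcup_{0\leq i<n_j}f^i(g_j(L))\subset W \]
 is compact and forward invariant. It contains $L$ and no critical point of
 $f$. Every point of $K$ reaches $L$ within $M$ steps, and every point of
 $g_j(L)$ returns to $L$ after $n_j$ steps, with derivative at least $2$ in
 modulus. Thus an orbit segment of length $n$ in $K$ consists of at least
 $n/M-2$ consecutive returns and at most $2M$ other steps. Now $\|Df\|$ is
 bounded away from zero on $K$, and the chart metric is comparable to the
 metric of $X$ on $\cl{D}$. Hence
 $\|Df^n\|\geq\operatorname{const}\cdot\,2^{n/M}$ on $K$, so $K$ is
 hyperbolic.
\end{proof}

\section{The dimension of the radial Julia set}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Set $h:=\dim_{\hyp}(f)$. By Lemma \ref{lem:radial}, we need only show that
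 $\dim_H(J_r(f))\leq h$. For a coordinate disk $D$, let
 \[ \Lambda(D):=\bigcap_{\varepsilon>0}\ \bigcup
    \bigl\{g(\cl{D}): g\in\G(D),\ |g|<\varepsilon\bigr\}. \]

 \emph{Step 1: $\dim_H(\Lambda(D))\leq h$.}
 For $k\geq0$, consider the branches $g\in\G(D)$ with
 $2^{-k-1}<|g|\leq2^{-k}$, and let $E_k$ be the union of the corresponding
 sets $g(\cl{D})$. Choose a maximal disjoint collection of these sets. By
 Lemma \ref{lem:count}, it has at most $(2/c)^h\,2^{kh}$ members. Each of
 the other sets meets one of them, so $E_k$ is covered by at most
 $(2/c)^h\,2^{kh}$ closed disks of diameter $4\cdot2^{-k}$.

 For every $m$ we have $\Lambda(D)\subset\bigcup_{k\geq m}E_k$. If $t>h$,
 then the $t$-th powers of the diameters in the resulting cover add up to at
 most
 \[ (2/c)^h\,4^t\sum_{k\geq m}2^{-k(t-h)}, \]
 which tends to zero as $m\to\infty$. So $\Lambda(D)$ has $t$-dimensional
 Hausdorff measure zero.

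 \smallskip
 \emph{Step 2: $J_r(f)$ is covered by countably many holomorphic images of
 sets $\Lambda(D)$.}
 Using disks with rational centers and radii in a finite atlas, fix a
 countable family of coordinate disks with the following property: if
 $\Delta$ is open and $w\in\Delta$, then some member satisfies $w\in D$ and
 $\cl{D^*}\subset\Delta$.

 Let $z\in J_r(f)$, with $\delta$ and times $n_1<n_2<\cdots$ as in the
 definition. We pass to subsequences freely. First, we may assume that
 $f^{n_k}(z)$ converges to a point $w$, and that
 $\Delta:=B(w,\delta/2)$ lies in every $B(f^{n_k}(z),\delta)$. Choose $D$
 from our family with $w\in D$ and $\cl{D^*}\subset\Delta$; we may assume
 that $f^{n_k}(z)\in D$ for all $k$. Let $g_k$ be the branch of order $n_k$
 on $\Delta$ that sends $f^{n_k}(z)$ to $z$. By Lemma \ref{lem:shrink}, we
 may also assume that $g_k\to z$ uniformly on $D^*$.

 Put $z':=f^{n_1}(z)\in D$. For $k>1$, the map $f^{n_1}\circ g_k$ is a
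 branch of order $n_k-n_1$, and it sends $f^{n_k}(z)\in D$ to $z'$. These
 branches converge to $z'$ uniformly on $D^*$, so they belong to $\G(D)$ for
 large $k$. Hence $z'\in\Lambda(D)$, and $z=g_1(z')\in g_1(\Lambda(D))$.

 We have shown that $J_r(f)$ is covered by the countably many sets
 $g(\Lambda(D))$, where $D$ belongs to our family and $g$ is a branch on
 $D^*$. Each has dimension at most $h$ by Step 1, and therefore so does
 $J_r(f)$.
\end{proof}

\end{document}
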